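\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bPsi}{\mathbf{\Psi}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Pn}[1]{\ensuremath{\mathrm{P}_{\mathrm{#1}}}}

\title{A Short Proof of the\\ Quantum Painlev\'e--Calogero Correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zabrodin and Zotov showed that every Painlev\'e equation, written as
$\ddot u=-\p_uV(u,t)$, has an $sl_2$ linear problem that yields the
non-stationary Schr\"odinger equation with the same potential, up to
shifts of the parameters. We give a proof in which one explicit pair of
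matrices serves for all six equations and all values of the parameters.
The curvature of this pair reduces to a single entire function of the
spectral parameter. This function is bounded and has a zero, so it
vanishes.
\end{abstract}

\tableofcontents

\section{Introduction}

The Painlev\'e equations \Pn{I}--\Pn{VI} have been studied through linear
problems almost since their discovery. Scalar linear problems are due to
R.~Fuchs and R.~Garnier \cite{Fuchs,Garnier}, and the standard $2\times2$
ones to M.~Jimbo and T.~Miwa \cite{JM}. The equations also have a
mechanical meaning. In suitable variables each of them takes the
\emph{Calogero form}
\begin{equation}\label{newton}
\ddot u=-\p_uV(u,t),\qquad H(p,u,t)=\tfrac12p^2+V(u,t),
\end{equation}
where $H$ is the Hamiltonian. This is the classical Painlev\'e--Calogero
correspondence \cite{Painleve,Manin,LO,Takasaki}.

A.~Zabrodin and A.~Zotov \cite{ZZ} found that the linear problems can be
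arranged so as to quantize (\ref{newton}). Our purpose is to give a short
and self-contained proof of their main result, Theorem~2 of \cite{ZZ}.
The six potentials $V$ are listed in (\ref{Vrat}), (\ref{Vhyp}) and
(\ref{Vell}). Put $\tilde V=V$ for \Pn{I}, \Pn{II}, \Pn{III}. In the other
cases let $\tilde V$ be $V$ with the parameters replaced by
\begin{equation}\label{shifts}
\begin{array}{ll}
(\alpha,\ \beta+\frac12)&\mbox{for \Pn{IV}},\\[3pt]
(\alpha-\frac18,\ \beta+\frac18,\ \gamma,\ \delta)&\mbox{for \Pn{V}},\\[3pt]
(\alpha-\frac18,\ \beta+\frac18,\ \gamma-\frac18,\ \delta+\frac18)
&\mbox{for \Pn{VI}}.
\end{array}
\end{equation}

\begin{theorem}[\cite{ZZ}]
For each of the six equations (\ref{newton}), with arbitrary complex
parameters, there are traceless $2\times2$ matrices $\bU$, $\bV$ depending
on $x,t,u,\dot u$ such that the linear problems
\begin{equation}\label{lin}
\p_x\bPsi=\bU\bPsi,\qquad \p_t\bPsi=\bV\bPsi,\qquad
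\bPsi=(\psi_1,\psi_2)^{\sf t},
\end{equation}
have the following properties.
\begin{itemize}
\item[1)] The entry $\bU_{12}$ has a simple zero at $x=u$. The zero
curvature equation
\[
\frac{d\bU}{dt}-\p_x\bV+[\bU,\bV]=0
\]
is equivalent to (\ref{newton}) for $u(t)$, and also to (\ref{newton}) for
any other zero of $\bU_{12}$.
\item[2)] One has
\begin{equation}\label{pot}
\tfrac12\bigl[\det\bU-\p_x\bU_{11}+2\bV_{11}\bigr]
=\tilde V(x,t)-H(\dot u,u,t),
\end{equation}
and for every solution of (\ref{lin}) the function
$\Psi=e^{\int^tH\,dt'}\psi_1$ obeys
\begin{equation}\label{schr}
\p_t\Psi=\bigl(\tfrac12\p_x^2+\tilde V(x,t)\bigr)\Psi .
\end{equation}
\end{itemize}
Moreover, the matrices can be chosen so that the positions of their poles
in $x$ do not depend on $u$.
\end{theorem}

The term $-H$ in (\ref{pot}) is omitted in the statement in the preprint
version of \cite{ZZ}. It is present in the proof given there and in the
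restatement in \cite{ZZfun}. The last sentence of the theorem is a
requirement made in Section~2.1 of \cite{ZZ}.

Besides $V$, our construction uses only an odd solution $\theta(z,t)$ of
the heat equation, its set of zeros $\Gamma$, and a number
$\eps\in\{0,1\}$. They are given in the table, where $\tau=2\pi it$. Up to
factors independent of $x$, the last column is the entry $\bU_{12}$, both
here and in \cite{ZZ}.

\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|c|c|c|c|}
\hline
Equation&$\theta(z,t)$&$\Gamma$&$\eps$&$b=\theta(x-u)\,\theta(x+u)^\eps$\\
\hline
\Pn{I}, \Pn{II}&$z$&$\{0\}$&0&$x-u$\\ \hline
\Pn{IV}&$z$&$\{0\}$&1&$x^2-u^2$\\ \hline
\Pn{III}&$e^{t/2}\sinh z$&$\pi i\ZZ$&0&$e^{t/2}\sinh(x-u)$\\ \hline
\Pn{V}&$e^{t/2}\sinh z$&$\pi i\ZZ$&1&$e^{t}\sinh(x-u)\sinh(x+u)$\\ \hline
\Pn{VI}&$\vartheta_1(z|\tau)$&$\ZZ+\tau\ZZ$&1&
$\vartheta_1(x-u)\vartheta_1(x+u)$\\ \hline
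\end{tabular}
\end{center}

\noindent
For $\eps=1$ it is understood throughout that $2u\notin\Gamma$. This is
exactly the condition for the zeros of $b$ to be simple.

The proof in \cite{ZZ} takes known linear problems and transforms them one
by one, which for \Pn{VI} requires a long calculation with elliptic
functions. In rational variables, equations of Schr\"odinger type had been
obtained earlier by B.~Suleimanov \cite{Sul}; see also \cite{Nov}.
R.~Conte and I.~Dornic \cite{CD} gave a brief derivation of the rational
equation for \Pn{VI}, taking the Fuchs--Garnier pair as known. Matrix pairs
and the passage to elliptic coordinates are treated in \cite{Conte}.

The closest work is the later paper \cite{ZZfun} of Zabrodin and Zotov on
the inverse problem. From it we take the use of the heat equation for the
factors of $b$, the form (\ref{Q}) of the quantum correction, and the fact
that compatibility amounts to one scalar equation, with $\bU_{11}$ left
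free. In \cite{ZZfun} that equation is of fourth order in $b$. An analysis
of its poles and an auxiliary identity turn it into functional equations
for the potential, which are then solved case by case. Our equation $R=0$
below is a form of the same condition.

What we add is the choice $\bU_{11}=\dot u+\eps\,\p_x\log\theta(x+u)$ and
the argument that it makes possible. With this choice the matrices are
expressed through one function $G$ that vanishes at $x=u$, and they are
visibly regular there. The scalar obstruction $R$ is $b$ times an entry of
the curvature, so it is regular \emph{and equal to zero} at $x=u$ without
any expansion. Liouville's theorem, the customary tool for elliptic Lax
equations (cf.\ \cite{Krichever}), then leaves only the leading terms of
the potential at infinity to be checked, and for \Pn{VI} not even those.
No previously known linear problem is used, no variable is changed, and no
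functional equation has to be solved.

Section~2 contains the argument common to all six equations. Sections~3--5
treat the rational, hyperbolic and elliptic potentials, in this order, and
complete the proof of 1) and 2). The assertion about poles is proved in
Appendix~A. The textbook facts on theta-functions that we use are stated
in Appendix~B.

\section{The general scheme}

\subsection{Notation}

We regard $x,u,p,t$ as independent variables, and subscripts $x,u,t$ denote
partial derivatives. The argument $t$ is usually suppressed, and a prime
is the derivative in the remaining argument.

In each line of the table $\theta$ is odd, has simple zeros and satisfies
$\theta_t=\frac12\theta''$. The function $f=\theta'/\theta$ is odd, and
\begin{equation}\label{f}
f_t=ff'+\tfrac12f'',\qquad f(z+\ell)=f(z)-\dot\ell\quad(\ell\in\Gamma).
\end{equation}
Here $\dot\ell=d\ell/dt$ is a constant, which can be non-zero only for
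\Pn{VI}. As one sees from (\ref{Vrat}), (\ref{Vhyp}) and (\ref{Vell}), all
six potentials have the following property.
\begin{itemize}
\item[$(*)$] $V(x)$ is $\Gamma$-periodic. If $\eps=0$, it is entire. If
$\eps=1$, it is even, and its only singularities are poles at points
$\omega\in\frac12\Gamma$, with principal parts $k/(x-\omega)^2$ where $k$
does not depend on $t$.
\end{itemize}
The function
\begin{equation}\label{Q}
Q(x)=V(x)-\frac{\eps}{2}f'(2x)
\end{equation}
also has property $(*)$. It will be the quantum potential. Finally, put
\[
b=\theta(x-u)\,\theta(x+u)^\eps,\qquad w=\log b,\qquad
f_-=f(x-u),\qquad f_+=\eps f(x+u),
\]
so that $w_x=f_++f_-$ and $w_u=f_+-f_-$. Since $\eps$ is $0$ or $1$, the
function $f_+$ satisfies the first equation in (\ref{f}).

\subsection{The $U$--$V$ pair and the Schr\"odinger equation}

Set
\begin{equation}\label{G}
G=Q(x)-V(u)+\tfrac12f_+'.
\end{equation}
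By (\ref{Q}) and periodicity, $G=0$ whenever $x\in u+\Gamma$. We define
\begin{equation}\label{UV}
\begin{aligned}
\bU&=\begin{pmatrix}a&b\\c&-a\end{pmatrix}
=\begin{pmatrix}p+f_+&b\\[2pt]-2G/b&-p-f_+\end{pmatrix},\\[6pt]
\bV&=\begin{pmatrix}A&B\\C&-A\end{pmatrix}
=\begin{pmatrix}pf_++\frac12f_+^2&\frac12b_x\\[2pt]
-(G_u+w_xG)/b&-pf_+-\frac12f_+^2\end{pmatrix}.
\end{aligned}
\end{equation}
In the linear problems (\ref{lin}) one substitutes $u=u(t)$, $p=\dot u(t)$.

These problems give $\p_t\psi_1=A\psi_1+B\psi_2$ and
$\p_x^2\psi_1=(a_x+a^2+bc)\psi_1+b_x\psi_2$. Since $b_x=2B$, the second
component drops out of $\p_t\psi_1-\frac12\p_x^2\psi_1$. Since
$2A=a^2-p^2$, the coefficient of $\psi_1$ in this expression is
\begin{equation}\label{potQ}
A-\tfrac12(a_x+a^2+bc)=-\tfrac12p^2-\tfrac12f_+'+G=Q(x)-H .
\end{equation}
As $\det\bU=-a^2-bc$, this proves (\ref{pot}) and (\ref{schr}) with $Q$ in
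place of $\tilde V$.

\subsection{The curvature}

Let $D=\p_t+p\,\p_u-V'(u)\,\p_p$ be the derivative along the Hamiltonian
flow, and put $\bF=D\bU-\bV_x+[\bU,\bV]$. Along an arbitrary function
$u(t)$, with $p=\dot u$, we have $d/dt=D+(\ddot u+V'(u))\p_p$. Hence
\begin{equation}\label{off}
\frac{d\bU}{dt}-\p_x\bV+[\bU,\bV]=\bF+\bigl(\ddot u+V'(u)\bigr)\p_p\bU .
\end{equation}
Here $\p_p\bU=\mathrm{diag}(1,-1)$, so our task is to show that $\bF=0$.

\begin{prop}
The entries $\bF_{11}$, $\bF_{12}$, $\bF_{22}$ vanish, and $R=b\,\bF_{21}$
is given by
\begin{equation}\label{R}
R=K+2V_t(u)-w_uV'(u)-2w_{xx}V(u)+f_+'f_-',
\end{equation}
where
\begin{equation}\label{K}
K=LQ(x)-2Q_t(x),\qquad L=w_x\p_x+2w_{xx}.
\end{equation}
\end{prop}

\begin{proof}
The matrix $\bF$ is traceless, and
\begin{gather*}
\bF_{11}=Da-A_x+bC-cB,\qquad \bF_{12}=Db-B_x+2aB-2bA,\\
\bF_{21}=Dc-C_x+2cA-2aC.
\end{gather*}
By (\ref{f}) we have $Da-A_x=-V'(u)+\frac12f_+''=G_u$. Also $bC-cB=-G_u$,
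so $\bF_{11}=0$.

The heat equation gives $w_t=\frac12(w_{xx}+w_x^2)-f_+f_-$, and (\ref{UV})
gives $aw_x-2A=f_+f_--pw_u$. Therefore
\begin{equation}\label{Dw}
Dw+aw_x-2A=\tfrac12(w_{xx}+w_x^2).
\end{equation}
The right hand side is $B_x/b$, so $\bF_{12}=0$.

For the last entry put $N=G_u+w_xG$, so that $c=-2G/b$ and $C=-N/b$. Then
\begin{align*}
R&=-2DG+2G\,Dw+N_x-w_xN-4AG+2aN\\
&=-2G_t+G_{xu}+w_xG_x+(2a-2p-w_x)G_u\\
&\qquad+(2Dw+2aw_x-4A+w_{xx}-w_x^2)G\\
&=-2G_t+G_{xu}+w_xG_x+w_uG_u+2w_{xx}G,
\end{align*}
where (\ref{Dw}) was used in the last step. Now insert the three terms of
(\ref{G}). The first gives $K$, and the second gives the terms with $V$ in
(\ref{R}). By (\ref{f}), the third gives
\[
-\bigl(f_+f_+'+\tfrac12f_+''\bigr)'+\tfrac12f_+'''+f_+f_+''
+(f_+'+f_-')f_+'=f_+'f_-'.\qedhere
\]
\end{proof}

\subsection{Vanishing of the curvature}

\begin{prop}
As a function of $x$, $R$ is $\Gamma$-periodic and entire, and it vanishes
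at $x=u$.
\end{prop}

\begin{proof}
\emph{Periodicity.} Shift $x$ by $\ell\in\Gamma$. If $\dot\ell=0$, no term
of (\ref{R}) changes. Otherwise $\eps=1$, so $f_\pm'$, $w_u$ and $Q$ are
unchanged, while $w_x$ becomes $w_x-2\dot\ell$. Differentiating
$Q(x+\ell)=Q(x)$ in $t$ shows that $Q_t$ becomes $Q_t-\dot\ell Q'$. The two
changes cancel in $K$.

By (\ref{R}), poles of $R$ modulo $\Gamma$ can occur only at $x=u$ and, if
$\eps=1$, at $x=-u$ and on $\frac12\Gamma$.

\emph{The point $x=u$.} Near the hypersurface $x=u$ the functions
$a,A,B,G$ are holomorphic in all variables, and $b$ vanishes on it to
first order. The function $G$ vanishes on this hypersurface, hence so does
its tangential derivative $G_x+G_u$. It follows that
\begin{equation}\label{reg}
c=-2\,\frac Gb\qquad\mbox{and}\qquad
C=\Bigl(\frac Gb\Bigr)_x-\frac{G_x+G_u}{b}
\end{equation}
are holomorphic there as well. So $\bF$ is holomorphic, and $R=b\,\bF_{21}$
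is regular and equal to zero at $x=u$.

\emph{The point $x=-u$, for $\eps=1$.} The reflection $x\to-x$ sends
$f_\pm$ to $-f_\mp$ and preserves $Q$. Thus $R$ is even, and so it is
regular at $-u$.

\emph{The points $\omega\in\frac12\Gamma$, for $\eps=1$.} Put $z=x-\omega$.
By (\ref{f}) with $\ell=2\omega$,
\[
g(z):=w_x+2\dot\omega=f(u+\omega+z)-f(u+\omega-z).
\]
This function is odd and regular at $z=0$. A pole of $R$ could come only
from the principal part $k/z^2$ of $Q$. Its contribution to $K$ is
$2k\,(zg'-g)/z^3$, which is regular because $g$ is odd.
\end{proof}

Below, ``at infinity'' means $|x|\to\infty$ in the rational case and
$|\mathrm{Re}\,x|\to\infty$ in the hyperbolic case, with $u,t$ fixed.

\begin{prop}\label{crit}
Statement 1) of the theorem holds for the pair (\ref{UV}) in the elliptic
case. It holds in the other cases if $K$ is bounded at infinity.
\end{prop}

\begin{proof}
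In the elliptic case $R$ is entire and doubly periodic, hence bounded. In
the other cases $f_\pm$ and $f_\pm'$ are bounded at infinity, and therefore
so is $R-K$. Thus the $\Gamma$-periodic entire function $R$ is again
bounded. By Liouville's theorem it equals its value at $x=u$, which is
zero. Hence $\bF=0$, and (\ref{off}) becomes
\begin{equation}\label{main}
\frac{d\bU}{dt}-\p_x\bV+[\bU,\bV]=\bigl(\ddot u+V'(u)\bigr)
\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\end{equation}
Any zero of $b$ has the form $v=\pm u+\ell$ with $\ell\in\Gamma$, the minus
sign occurring only for $\eps=1$. Since $\ddot\ell=0$, property $(*)$ gives
$\ddot v+V'(v)=\pm(\ddot u+V'(u))$.
\end{proof}

It remains to compare $Q$ with $\tilde V$ and, for \Pn{I}--\Pn{V}, to check
that $LQ=2Q_t+O(1)$ at infinity.

\section{Painlev\'e I, II and IV}

\subsection{The equations}

Here and below we use the Calogero forms given in \cite{ZZ}. The rational
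potentials are
\begin{equation}\label{Vrat}
\begin{gathered}
V_{\rm I}=-\frac{x^3}{2}-\frac{tx}{4},\qquad
V_{\rm II}=-\frac12\Bigl(x^2+\frac t2\Bigr)^2+\alpha x,\\
V_{\rm IV}=-\frac{x^6}{8}-\frac{tx^4}{2}-\frac{(t^2-\alpha)x^2}{2}
+\frac{\beta}{4x^2}.
\end{gathered}
\end{equation}

\subsection{Classical-quantum correspondence}

We have $f(z)=1/z$. For \Pn{I} and \Pn{II}, $Q=V$. For \Pn{IV},
$Q=V+1/(8x^2)$, which is the shift $\beta\to\beta+\frac12$. So $Q=\tilde V$
in all three cases.

Put $m=1+\eps$. Then $b=x^m-u^m$ and
$w_x=mx^{-1}+mu^mx^{-m-1}+O(x^{-2m-1})$, so
\[
Lx^n=m(n-2)\,x^{n-2}+m(n-2m-2)\,u^mx^{n-m-2}+O(x^{n-2m-2}).
\]
Every exponent in (\ref{Vrat}) satisfies $n\le m+2$ or $n=2m+2$, and for
such $n$ we get $Lx^n=m(n-2)x^{n-2}+O(1)$. Up to bounded terms, $LQ$ is
therefore
\[
-\tfrac12x\quad(\Pn{I}),\qquad -x^2\quad(\Pn{II}),\qquad
-x^4-2tx^2\quad(\Pn{IV}).
\]
In each case this is $2Q_t+O(1)$, so Proposition~\ref{crit} applies.

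For example, for \Pn{I} formula (\ref{UV}) gives the familiar pair
\[
\bU=\begin{pmatrix}\dot u&x-u\\x^2+xu+u^2+\frac t2&-\dot u\end{pmatrix},
\qquad
\bV=\begin{pmatrix}0&\frac12\\ \frac x2+u&0\end{pmatrix}.
\]

\section{Painlev\'e III and V}

\subsection{The equations}

With all four parameters kept, the hyperbolic potentials are
\begin{equation}\label{Vhyp}
\begin{aligned}
V_{\rm III}&=-\frac{e^t}{4}\bigl(\alpha e^{2x}-\beta e^{-2x}\bigr)
-\frac{e^{2t}}{8}\bigl(\gamma e^{4x}-\delta e^{-4x}\bigr),\\
V_{\rm V}&=-\frac{\alpha}{\sinh^2x}-\frac{\beta}{\cosh^2x}
+\frac{\gamma e^{2t}}{2}\cosh2x+\frac{\delta e^{4t}}{8}\cosh4x .
\end{aligned}
\end{equation}

\subsection{Classical-quantum correspondence}

We have $f(z)=\coth z$. For \Pn{III}, $Q=V=\tilde V$. For \Pn{V},
\[
Q-V=\frac{1}{2\sinh^22x}=\frac{1}{8\sinh^2x}-\frac{1}{8\cosh^2x},
\]
so again $Q=\tilde V$.

Put $m=1+\eps$ and let $\mathrm{Re}\,x\to+\infty$. Then
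$w_x=m+\kappa e^{-2x}+O(e^{-4x})$ with $\kappa$ independent of $x$, so
\[
Le^{nx}=mn\,e^{nx}+(n-4)\kappa\,e^{(n-2)x}+O(e^{(n-4)x}).
\]
For $n=2$ and $n=4$ this is $mn\,e^{nx}+O(1)$. The growing terms of $Q$ are
constant multiples of $e^{n(x+mt/2)}$ with $n=2,4$, and $2\p_t$ multiplies
them by the same number $mn$. The other terms of $Q$ decay together with
their derivatives. Hence $K$ is bounded.

For $\mathrm{Re}\,x\to-\infty$ we have $w_x=-m+\kappa_1e^{2x}+O(e^{4x})$,
and the growing terms are multiples of $e^{n(-x+mt/2)}$. This is the same
calculation with $x$ replaced by $-x$. So Proposition~\ref{crit} applies.

\section{Painlev\'e VI}

\subsection{The equation}

Let $\wp$ be the Weierstrass function with periods $1$ and $\tau=2\pi it$,
and let $\omega_0,\dots,\omega_3$ be $0,\frac12,\frac{1+\tau}2,\frac\tau2$.
The potential is
\begin{equation}\label{Vell}
V_{\rm VI}=-\sum_{k=0}^3\nu_k\,\wp(x+\omega_k),\qquad
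(\nu_0,\nu_1,\nu_2,\nu_3)=\bigl(\alpha,-\beta,\gamma,\tfrac12-\delta\bigr).
\end{equation}

\subsection{Classical-quantum correspondence}

Statement 1) holds by Proposition~\ref{crit}. By (\ref{wp}),
\[
Q=V+\tfrac12\wp(2x)+\eta
=-\sum_{k=0}^3\bigl(\nu_k-\tfrac18\bigr)\wp(x+\omega_k)+\eta
=\tilde V+\eta,
\]
where $\eta$ depends only on $t$. To remove it, replace $\bPsi$ by
$\mathrm{diag}(\lambda,\lambda^{-1})\bPsi$ with
$\lambda=e^{-\int^t\eta\,dt'}$. This multiplies $b,B$ by $\lambda^2$ and
$c,C$ by $\lambda^{-2}$, keeps $a$, and replaces $A$ by $A-\eta$. Identity
(\ref{main}) is unchanged, and the right hand side of (\ref{potQ}) becomes
$\tilde V-H$.

Statements 1) and 2) are now proved for all six equations.

\section{Concluding remarks}

The whole construction rests on the equality $G|_{x=u}=0$. It makes the
matrices regular at $x=u$, it supplies the zero of $R$ needed in
Liouville's theorem, and it is equivalent to (\ref{Q}), which accounts for
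all the shifts (\ref{shifts}).

The matrices (\ref{UV}) are polynomials of degree at most one in
$\alpha,\beta,\gamma,\delta$. No parameter has been normalized or expressed
through monodromy exponents. Thus the degenerate cases of \Pn{III} and the
case $\delta=0$ of \Pn{V} need no separate treatment. The same is true of
the parameters of \Pn{VI} that are singled out in \cite{CD} as exceptional
for derivations based on the Jimbo--Miwa pair.

We have not considered the converse question of which potentials admit such
linear problems. It is the subject of \cite{ZZfun}.

\section*{Appendix A. A gauge with fixed poles}
\addcontentsline{toc}{section}{Appendix A. A gauge with fixed poles}
\renewcommand{\theequation}{A\arabic{equation}}
\setcounter{equation}{0}

Here we prove the last assertion of the theorem. Since $G$ vanishes for all
$x\in u+\Gamma$, formulas (\ref{reg}) show that the pair (\ref{UV}) is
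holomorphic at all these points. For $\eps=0$ it is therefore entire in
$x$.

For $\eps=1$ there are poles on $-u+\Gamma$. We remove them by a triangular
gauge transformation that makes the diagonal entry of $\bU$ odd. (This
gauge freedom is used in \cite{GR}. The idea of choosing the diagonal entry
by interpolation at the zeros of $b$ appears in \cite{Rum}.) Put
\[
\hat a=f(x)+\bigl(p+f(2u)-f(u)\bigr)\frac{f''(x)}{f''(u)},\qquad
s=\frac{a-\hat a}{b},\qquad
\Omega=\begin{pmatrix}1&0\\s&1\end{pmatrix}.
\]
The denominator $f''(u)$ is $2/u^3$, $2\cosh u/\sinh^3u$ or $-\wp'(u)$, so
it is finite and non-zero for $2u\notin\Gamma$. By (\ref{f}), the
difference $a-\hat a$ is $\Gamma$-periodic in $x$, and it vanishes at
$x=u$. Hence $s$ is holomorphic on $u+\Gamma$, and so are the traceless
matrices
\[
\hat\bU=\Omega\bU\Omega^{-1}+\Omega_x\Omega^{-1},\qquad
\hat\bV=\Omega\bV\Omega^{-1}+(D\Omega)\Omega^{-1}.
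\]

Their upper right entries are still $b$ and $B$. The upper left entry of
$\hat\bU$ is $a-bs=\hat a$, and
\[
\hat c=c+2as-bs^2+s_x,\qquad \hat A=A-Bs .
\]
It follows that $\hat a_x+\hat a^2+b\hat c=a_x+a^2+bc-2Bs$. So the left
hand side of (\ref{potQ}) is unchanged, and with it statement 2).
Furthermore, $\hat\bF=\Omega\bF\Omega^{-1}=0$ and $\p_p\hat a\not\equiv0$,
so statement 1) follows from (\ref{off}) as before.

Now write $\hat\bF_{12}=0$, equation (\ref{potQ}) and $\hat\bF_{11}=0$ as
\begin{align*}
2b\hat A&=Db-B_x+2\hat aB,\\
b\hat c&=2\hat A-\hat a_x-\hat a^2-2(Q-H),\\
b\hat C&=\hat A_x+\hat cB-D\hat a .
\end{align*}
The functions $b,Q$ are even in $x$, and $\hat a,B$ are odd. The three
equations show in turn that $\hat A$ is even, $\hat c$ is even and $\hat C$
is odd. All entries are regular on $u+\Gamma$, hence also on $-u+\Gamma$.
The remaining poles lie in $\frac12\Gamma$, which does not depend on $u$.
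For \Pn{VI} one then applies the diagonal transformation of Section~5.2,
which does not affect the poles. \qed

\section*{Appendix B. Theta-function and $\wp$-function}
\addcontentsline{toc}{section}{Appendix B. Theta-function and $\wp$-function}
\renewcommand{\theequation}{B\arabic{equation}}
\setcounter{equation}{0}

We use the following standard facts \cite[Chapters XX, XXI]{WW}. For
$\mathrm{Im}\,\tau>0$ the function
\[
\vartheta_1(z|\tau)=-\sum_{k\in\ZZ}
\exp\Bigl(\pi i\tau(k+\tfrac12)^2+2\pi i(z+\tfrac12)(k+\tfrac12)\Bigr)
\]
is odd and entire. Its zeros are simple and form the lattice
$\Gamma=\ZZ+\tau\ZZ$. It satisfies
\[
4\pi i\,\p_\tau\vartheta_1=\vartheta_1'',\qquad
\vartheta_1(z+1)=-\vartheta_1(z),\qquad
\vartheta_1(z+\tau)=-e^{-\pi i\tau-2\pi iz}\vartheta_1(z).
\]
For $\tau=2\pi it$ these relations give $\theta_t=\frac12\theta''$ and
(\ref{f}). With $f=\vartheta_1'/\vartheta_1$ and
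$\eta=-\vartheta_1'''(0)/(6\vartheta_1'(0))$, one has
\begin{equation}\label{wp}
f'(z)=-\wp(z)-2\eta,\qquad 4\wp(2z)=\sum_{k=0}^3\wp(z+\omega_k).
\end{equation}
All zeros and poles of $\wp'$ lie in $\frac12\Gamma$.

\end{document}
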